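\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage[colorlinks]{hyperref}

\def\Rset{\mathbb{R}}
\def\rmd{\mathrm{d}}
\def\esp{\mathbb E}
\def\pr{\mathbb P}
\newcommand\nucond{\boldsymbol{\mu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Assumption}

\numberwithin{equation}{section}

\begin{document}
\title{A pathwise proof of the tail chain theorem with extremal independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Kulik and Soulier that a heavy tailed Markov chain,
  conditioned on a large initial value and rescaled at each lag, converges to an exponential AR(1)
  process. The conditioned chains for all thresholds are built from one sequence of uniform
  variables. The rescaled paths then converge almost surely, and each step of the induction is a
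  product of two limits of real numbers. We also show that the original statement tacitly requires
  the scaling function to tend to infinity, which is automatic when its index is positive.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $\{X_t,t\geq0\}$ be a time homogeneous Markov chain on $[0,\infty)$ with transition kernel
$\Pi$. A measurable function $b:(0,\infty)\to(0,\infty)$ is regularly varying with index $\kappa$ if
\begin{align}
  \label{eq:rv}
  \lim_{x\to\infty} \frac{b(xy)}{b(x)} = y^\kappa \; , \qquad y>0 \; ,
\end{align}
and $X_0$ has tail index $\alpha$ if $x\mapsto\pr(X_0>x)$ is regularly varying with index $-\alpha$.
A tail chain is a limit in distribution, as $x\to\infty$, of the rescaled chain given $X_0>x$.

When a large state $z$ is followed by a state of order $z$, the tail chain is a multiplicative
random walk. This goes back to \cite{smith:1992} and \cite{perfekt:1994}. Kulik and Soulier
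\cite[Theorem~3.1]{kulik:soulier:2015} allow the next state to be of order $b(z)$, with $b$ as
in~(\ref{eq:rv}). This includes extremally independent chains, for which $b(z)=o(z)$. The limit is
then an exponential AR(1) process, $Y_t=Y_{t-1}^\kappa W_t$. Versions with random norming and more
general recursions are given in \cite{papastathopoulos:2017}.

The proof in \cite{kulik:soulier:2015} is an induction on finite dimensional distributions. Each
step takes the limit of an integral in which both the integrand and the measure depend on $x$. This
is handled by a continuous mapping theorem for varying functions and by a lemma on the locally
uniform convergence of rescaled kernels, which needs truncations at zero and at infinity
\cite[Theorem~6.1 and Lemma~6.2]{kulik:soulier:2015}. The shortest related arguments that we know
treat only $b(x)=x$; see \cite[Theorem~2.3]{segers:2007}, \cite[Section~2]{janssen:segers:2014} and
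\cite[Theorem~3.1]{resnick:zeber:2013}. They are also inductions on distributions, with auxiliary
integrands and an extended continuous mapping theorem at each step. So is the proof for Markov trees
in \cite[Section~2]{segers:2020}.

Our aim is to remove the integrals from the induction. We write the chain as $Z_t=Q(Z_{t-1},U_t)$,
where $Q(z,\cdot)$ is the quantile function of $\Pi(z,\cdot)$ and the $U_t$ are uniform, and we
generate the conditioned initial state in the same way. With the $U_t$ held fixed, the two factors in
\begin{align*}
  \frac{Z_t}{b_t(x)} = \frac{b(Z_{t-1})}{b(b_{t-1}(x))} \cdot \frac{Q(Z_{t-1},U_t)}{b(Z_{t-1})} \; ,
\end{align*}
where $b_t$ is the $t$-th iterate of $b$, converge to $Y_{t-1}^\kappa$ and $W_t$. No truncation,
uniform estimate on kernels or extended continuous mapping theorem is needed.

The ingredients are known. For $b(x)=x$, Segers \cite{segers:2007} assumes that the rescaled update
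function converges pointwise, and he evaluates this limit along a moving argument inside his
induction. Resnick and Zeber \cite[Proposition~2.4]{resnick:zeber:2013} observe that the probability
integral transform or Skorohod's representation provides such an update function, though their proof
of the finite dimensional convergence works with kernels. What we add is to couple the initial state
too, and to run the whole induction, for general $b$, at a single sample point.

Section~\ref{sec:cev} recalls the conditional extreme value property. Section~\ref{sec:markov}
states the theorem and explains a correction needed when $\kappa=0$. The proof is in
Section~\ref{sec:proof}, and Section~\ref{sec:concluding} applies the same construction to two
boundary cases.

\section{Limiting conditional distributions}
\label{sec:cev}
The following property is \cite[Assumption~1]{kulik:soulier:2015}, a time series version of the
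condition of \cite{heffernan:resnick:2007}. We keep its name, although here it is part of the
conclusion. Write $E_h=(0,\infty]\times[-\infty,\infty]^h$.

\begin{hypothesis}
  \label{hypo:cev}
  There are positive functions $b_1,b_2,\dots$ and, for each $h\geq1$, a Radon measure $\nucond_h$
  on $E_h$ such that
  \begin{align}
    \label{eq:vague}
    \lim_{x\to\infty} \frac1{\pr(X_0>x)} \, \esp\left[ f\left( \frac{X_0}x, \frac{X_1}{b_1(x)},
        \dots, \frac{X_h}{b_h(x)} \right)\right] = \int_{E_h} f \, \rmd\nucond_h
  \end{align}
  for every continuous $f$ with compact support in $E_h$. Moreover, for every $\epsilon>0$,
  \begin{enumerate}[a.]
  \item \label{it:a} no line through infinity carries $\nucond_h([\epsilon,\infty]\times\cdot)$;
  \item \label{it:b} no hyperplane of $\Rset^h$ carries $\nucond_h([\epsilon,\infty]\times\cdot)$;
  \item \label{it:c} the point $\infty$ does not carry $\nucond_h(\cdot\times\Rset^h)$.
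  \end{enumerate}
\end{hypothesis}

Each test function in~(\ref{eq:vague}) is bounded and vanishes on $\{y_0\leq\epsilon\}$ for some
$\epsilon>0$. We will therefore condition on $X_0>\epsilon x$ for an arbitrary $\epsilon>0$.

\section{Markov chains and their tail chains}
\label{sec:markov}
The hypothesis on the kernel is \cite[Assumption~2]{kulik:soulier:2015}.

\begin{hypothesis}
  \label{hypo:kernel}
  As $z\to\infty$, the probability measures $\Pi(z,b(z)\,\cdot)$ converge weakly to a distribution
  $G$ on $[0,\infty)$ which is not a point mass. Here $b$ is regularly varying with index
  $\kappa\geq0$.
\end{hypothesis}

Set $b_0(x)=x$ and $b_t=b\circ b_{t-1}$ for $t\geq1$. Let $Y_0,W_1,W_2,\dots$ be independent, with
$\pr(Y_0>y)=y^{-\alpha}$ for $y\geq1$ and each $W_t$ distributed according to $G$. For $y>0$, define
\begin{align}
  \label{eq:T}
  T_0(y)=y \; , \qquad T_t(y)=T_{t-1}(y)^\kappa \, W_t \; , \quad t\geq1 \; .
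\end{align}
Then $Y_t=T_t(Y_0)$ is the exponential AR(1) process $Y_t=Y_{t-1}^\kappa W_t$.

\begin{theorem}[Kulik and Soulier]
  \label{theo:main}
  Suppose that $X_0$ has tail index $\alpha>0$ and that Assumption~\ref{hypo:kernel} holds with
  $G(\{0\})=0$. If $\kappa=0$, suppose also that $b(x)\to\infty$. Then, as $x\to\infty$, the law of
  $\{X_t/b_t(x),t\geq0\}$ given $X_0>x$ converges weakly, in the product topology, to the law of
  $\{Y_t,t\geq0\}$. Furthermore, Assumption~\ref{hypo:cev} holds with
  \begin{align}
    \label{eq:mu}
    \nucond_h = \int_0^\infty \pr\big( (T_0(y),\dots,T_h(y))\in\cdot \big) \,
    \alpha y^{-\alpha-1} \, \rmd y \; .
  \end{align}
\end{theorem}

A regularly varying function with positive index tends to infinity
\cite[Proposition~1.5.1]{bingham:1987}, so $b(x)\to\infty$ in all the cases covered. The clause on
$\kappa=0$ is absent from the statement in \cite{kulik:soulier:2015}, but it is implicit in the
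argument given there: the proof of their Lemma~6.2 takes the index to be positive, and their
induction hypothesis is applied at the threshold $b(x)$. The divergence of $b$ is explicit in
\cite[Assumption~B2(a)]{papastathopoulos:2017}. We show next that the statement is false without
it. This discussion is not used in the proof.

\subsection{A counter example with index zero}
Let $X_0$ be Pareto and let $G$ be uniform on $[1,2]$. Put $\Pi(z,\cdot)=G$ for $z>2$ and
$\Pi(z,\cdot)=\delta_z$ for $z\leq2$. Assumption~\ref{hypo:kernel} holds with $b\equiv1$ and
$\kappa=0$, and $G(\{0\})=0$. Given $X_0>x\geq2$, we have $X_1=X_2$. The asserted limit of this pair
is $(W_1,W_2)$, whose components are independent and uniform, so the convergence fails.

The failure is not specific to this kernel. Assumption~\ref{hypo:kernel} involves $b$ only near
infinity, whereas $b\circ b$ depends on other values of $b$ unless $b(x)\to\infty$.

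\begin{proposition}
  \label{prop:sharp}
  Suppose that $X_0$ has tail index $\alpha>0$, that Assumption~\ref{hypo:kernel} holds with
  $G(\{0\})=0$, and that $b$ does not tend to infinity. Then the convergence in
  Theorem~\ref{theo:main} fails either for $b$ or for a function $\tilde b$ equal to $b$ near
  infinity.
\end{proposition}

\begin{proof}
  Choose $M<\infty$ and $x_n\to\infty$ with $b(x_n)\leq M<x_n$. Let $\tilde b=2b$ on $(0,M]$ and
  $\tilde b=b$ elsewhere, so that $\tilde b(\tilde b(x_n))=2b(b(x_n))$. If the convergence held for
  both functions, $Y_2$ and $Y_2/2$ would have the same law. This is impossible because
  $0<Y_2<\infty$ almost surely.
\end{proof}

Since $\tilde b$ satisfies Assumption~\ref{hypo:kernel} with the same $\kappa$ and $G$, the original
statement fails for every kernel that the clause on $\kappa=0$ excludes.

\section{Proof of Theorem~\ref{theo:main}}
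\label{sec:proof}
We use two classical facts about functions of a real variable. The first is the uniform convergence
theorem \cite[Theorems~1.2.1 and~1.5.2]{bingham:1987}, also used in \cite{kulik:soulier:2015}: the
limit~(\ref{eq:rv}) is uniform for $y$ in compact subsets of $(0,\infty)$. In other words,
\begin{align}
  \label{eq:uct}
  s\to\infty \ \text{ and } \ z/s\to y\in(0,\infty) \quad\Longrightarrow\quad
  b(z)/b(s)\to y^\kappa \; .
\end{align}
The second concerns the quantile function $F^\leftarrow(u)=\inf\{y:F(y)\geq u\}$, $0<u<1$, of a
distribution function $F$. It satisfies
\begin{align}
  \label{eq:inverse}
  F^\leftarrow(u)\leq y \iff u\leq F(y) \; ,
\end{align}
so $F^\leftarrow(U)$ has distribution $F$ when $U$ is uniform on $(0,1)$. The next lemma is standard
(see \cite[Proposition~0.1]{resnick:1987}), and we recall its proof.

\begin{lemma}
  \label{lem:quantile}
  If distribution functions $F_z$ converge weakly to a distribution function $F$ as $z\to\infty$,
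  then $F_z^\leftarrow(u)\to F^\leftarrow(u)$ for all but countably many $u\in(0,1)$, namely at
  every continuity point of $F^\leftarrow$.
\end{lemma}

\begin{proof}
  Let $F^\leftarrow$ be continuous at $u$, and take continuity points $p,q$ of $F$ with
  $p<F^\leftarrow(u)<q$ and $q-p$ arbitrarily small. Some $u'>u$ has $F^\leftarrow(u')\leq q$, so
  $F(p)<u<F(q)$ by~(\ref{eq:inverse}). For large $z$ we get $F_z(p)<u<F_z(q)$, and hence
  $p<F_z^\leftarrow(u)\leq q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
  Let $U_0,U_1,\dots$ be independent and uniform on $(0,1)$, and take $Y_0=(1-U_0)^{-1/\alpha}$ and
  $W_t=G^\leftarrow(U_t)$. Let $Q(z,\cdot)$ be the quantile function of $\Pi(z,\cdot)$, and let
  $Q_0(z,\cdot)$ be that of $X_0$ given $X_0>z$. By~(\ref{eq:inverse}), $Q$ is jointly measurable.

  The law of $X_0/z$ given $X_0>z$ converges to that of $Y_0$, and $\Pi(z,b(z)\,\cdot)$ converges to
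  $G$. Their quantile functions are $Q_0(z,\cdot)/z$ and $Q(z,\cdot)/b(z)$. By
  Lemma~\ref{lem:quantile} and $G(\{0\})=0$, with probability one,
  \begin{align}
    \label{eq:onestep}
    \lim_{z\to\infty} \frac{Q_0(z,U_0)}{z} = Y_0 \qquad\text{and}\qquad
    \lim_{z\to\infty} \frac{Q(z,U_t)}{b(z)} = W_t \in (0,\infty) \quad\text{for all } t\geq1 \; .
  \end{align}
  Fix $\epsilon>0$, write $T_t$ for $T_t(\epsilon Y_0)$, and define
  \begin{align*}
    Z_0(x)=Q_0(\epsilon x,U_0) \; , \qquad Z_t(x)=Q(Z_{t-1}(x),U_t) \; , \quad t\geq1 \; .
  \end{align*}
  For each $x$, this is a Markov chain with kernel $\Pi$, started from the law of $X_0$ given
  $X_0>\epsilon x$. It thus has the law of $\{X_t\}$ given $X_0>\epsilon x$. We claim that at every
  sample point where~(\ref{eq:onestep}) holds,
  \begin{align}
    \label{eq:pathwise}
    \lim_{x\to\infty} \frac{Z_t(x)}{b_t(x)} = T_t \in(0,\infty) \quad\text{for all } t\geq0 \; .
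  \end{align}
  For $t=0$, this is the first limit in~(\ref{eq:onestep}). Suppose it holds for $t-1$. Since
  $b_{t-1}(x)\to\infty$, we have $Z_{t-1}(x)\to\infty$, so (\ref{eq:uct}) and~(\ref{eq:onestep})
  give
  \begin{align}
    \label{eq:step}
    \frac{Z_t(x)}{b_t(x)} = \frac{b(Z_{t-1}(x))}{b(b_{t-1}(x))} \cdot
    \frac{Q(Z_{t-1}(x),U_t)}{b(Z_{t-1}(x))} \longrightarrow T_{t-1}^\kappa W_t = T_t \; .
  \end{align}
  This proves~(\ref{eq:pathwise}). Almost sure convergence implies weak convergence, so the choice
  $\epsilon=1$ yields the convergence to $\{Y_t\}$.

  It remains to read off Assumption~\ref{hypo:cev}. The variable $\epsilon Y_0$ has density
  $\epsilon^\alpha\alpha y^{-\alpha-1}$ on $[\epsilon,\infty)$. Hence the restriction of the
  measure~(\ref{eq:mu}) to $\{y_0\geq\epsilon\}$ is $\epsilon^{-\alpha}$ times the law of
  $(T_0,\dots,T_h)$. This restriction is finite, nonzero and carried by $(0,\infty)^{h+1}$, so
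  $\nucond_h$ is Radon and conditions~\ref{it:a} and~\ref{it:c} hold. Given a test function $f$,
  choose $\epsilon$ such that $f$ vanishes on $\{y_0\leq\epsilon\}$. By~(\ref{eq:pathwise}) and
  bounded convergence, the quantity under the limit in~(\ref{eq:vague}) is
  \begin{align*}
    \frac{\pr(X_0>\epsilon x)}{\pr(X_0>x)} \,
    \esp\left[ f\left( \frac{Z_0(x)}{x},\dots,\frac{Z_h(x)}{b_h(x)} \right)\right]
    \longrightarrow \epsilon^{-\alpha} \, \esp[f(T_0,\dots,T_h)] = \int_{E_h} f\,\rmd\nucond_h \; .
  \end{align*}
  Finally, if condition~\ref{it:b} failed for some $\epsilon$, we would have
  $a_1T_1+\dots+a_kT_k=c$ almost surely, for some $1\leq k\leq h$ and constants with $a_k\neq0$.
  Since $T_k=T_{k-1}^\kappa W_k$ and $T_{k-1}>0$, this expresses $W_k$ as a function of
  $(Y_0,W_1,\dots,W_{k-1})$, of which it is independent. Then $W_k$ would be almost surely constant,
  contrary to Assumption~\ref{hypo:kernel}.
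\end{proof}

\section{Concluding remarks}
\label{sec:concluding}
The proof works because~(\ref{eq:onestep}) describes the whole function $z\mapsto Q(z,U_t)$ outside
a single null set. Any argument tending to infinity can be substituted for $z$, including a random
one. The first step of the induction uses neither $b(x)\to\infty$ nor $G(\{0\})=0$, so the
convergence at lag one holds without them. The construction also gives information at later lags
when one of these conditions is dropped. We take $\epsilon=1$.

\paragraph{An atom at zero.}
Let $G(\{0\})>0$ and keep the other hypotheses. Step~(\ref{eq:step}) needs only $T_{t-1}>0$, so
$Z_t(x)/b_t(x)\to Y_t$ for all $t\leq\tau=\inf\{j\geq1:W_j=0\}$. Let $\delta>0$, and let $f$ be
bounded and continuous on $[0,\infty)^{h+1}$ and vanish whenever $y_j\leq\delta$ for some
$1\leq j<h$. On $\{\tau\geq h\}$ all the coordinates converge. On $\{\tau<h\}$ the coordinate $\tau$
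tends to zero, so $f$ vanishes both for large $x$ and in the limit. By bounded convergence,
\begin{align*}
  \lim_{x\to\infty} \esp\big[ f(X_0/x,\dots,X_h/b_h(x)) \mid X_0>x \big]
  = \esp[f(Y_0,\dots,Y_h)] \; .
\end{align*}
This is the test function form of \cite[Equation~(3.2)]{kulik:soulier:2015}.

\paragraph{A constant scaling function.}
Let $b\equiv1$ and suppose that $z\mapsto\Pi(z,\cdot)$ is weakly continuous. Put $V_1=W_1$ and
$V_t=Q(V_{t-1},U_t)$ for $t\geq2$. We know that $Z_1(x)\to V_1$ almost surely. Being independent of
$V_{t-1}$, the variable $U_t$ is almost surely a continuity point of $Q(V_{t-1},\cdot)$. By
Lemma~\ref{lem:quantile}, $Z_{t-1}(x)\to V_{t-1}$ then implies $Z_t(x)\to V_t$. From time one on, the
limit is therefore the chain with the original kernel $\Pi$, started from $G$ and independent of
$Y_0$. When $\Pi(z,\cdot)=G$ for all $z$, we get $V_t=W_t$, which recovers the i.i.d.\ case $\phi=0$
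of \cite[Section~3.1]{kulik:soulier:2015}.

\end{document}
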